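# Global stability of rarefaction waves with vacuum for all viscosity and adiabatic exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional isentropic Navier–Stokes equations with pressure $\rho^\gamma$ and viscosity $\rho^\alpha$. Jiu, Wang and Xin proved that a rarefaction wave connected to vacuum is stable under large perturbations when $1<\gamma\le 2$ and $1\le\alpha\le(\gamma+1)/2$. We prove this for all $\gamma>1$ and all $\alpha>0$. We also remove their extra moment assumption on the velocity, and we allow two rarefaction waves separated by vacuum. The density converges uniformly, with an explicit time-integrated rate. Finally, when $\alpha=\gamma$ we show that the convergence can be arbitrarily slow, so no rate valid at every time can hold in this generality.

## 1. Introduction and results

Consider, for $t>0$ and $x\in\mathbb R$,
$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=(\mu(\rho)u_x)_x, \tag{1.1}
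$$
with $p(\rho)=\rho^\gamma$, $\mu(\rho)=\rho^\alpha$, and end states $(\rho_\pm,u_\pm)$ at $x=\pm\infty$.

### Previous results

To our knowledge, the best result for rarefaction waves with vacuum in this model is that of Jiu, Wang and Xin [1]. They treat a single wave with $\rho_-=0$ and assume
$$1<\gamma\le2,\qquad 1\le\alpha\le\tfrac{\gamma+1}2 .$$
Their data have finite energy, finite Bresch–Desjardins (BD) entropy, and a finite third velocity moment. They construct a global weak solution with bounds uniform in time. Its density converges uniformly to that of the wave, without a rate.

Other results cover neighbouring settings.

- For a single wave without vacuum, the same authors [2] treat $\frac12<\alpha\le\frac{\gamma+1}2$.
- Dou and Jiu [3] treat all $\alpha>0$ and $\gamma>1$, but with a constant far field, so there is no wave.
- For constant viscosity, waves with vacuum were studied by Perepelitsa [4] and, in the inviscid limit, by Huang, Li and Wang [5].
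- He, Huang, Liu and Xu [6] recently obtained the uniform rate $t^{-1/6}$ for small $H^2$ perturbations of weak waves without vacuum. Large-data rates are announced in [7], whose setting is constant viscosity without vacuum.

### Setting

Put
$$\theta=\frac{\gamma-1}2,\qquad s=s(\rho)=\frac{\sqrt\gamma}{\theta}\rho^\theta,\qquad b=\frac{\alpha+\gamma-1}2,\qquad N=\alpha+2\gamma-1,$$
$$H(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r).$$
Note that $H'(\rho)=\theta s^2/2$. Let $K(\rho)=\rho^{\alpha-1/2}/(\alpha-\frac12)$, or $K(\rho)=\log\rho$ if $\alpha=\frac12$.

With $s_\pm=s(\rho_\pm)$, we assume
$$\rho_+>0,\qquad \rho_-\ge0,\qquad u_+-u_-\ge|s_+-s_-|. \tag{1.2}$$
The last condition says that the Riemann solution of the Euler equations has no shock. The case in [1] is $\rho_-=0$, $u_+-u_-=s_+$.

Let $s_*=\max\{0,\frac12(s_-+s_++u_--u_+)\}$. In the variables $(s,u)$, the Riemann solution is a continuous piecewise affine function $(S,U)(\xi)$ with at most four corners. Between the two end states it has, from left to right, the following pieces, any of which may be empty:

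- a fan $U+S=u_-+s_-$, $U-\theta S=\xi$, in which $S$ decreases from $s_-$ to $s_*$;
- a constant state if $s_*>0$, or the vacuum $(S,U)=(0,\xi)$ if $s_*=0$;
- a fan $U-S=u_+-s_+$, $U+\theta S=\xi$, in which $S$ increases from $s_*$ to $s_+$.

On every piece,
$$(U-\xi)S'+\theta SU'=0,\qquad (U-\xi)U'+\theta SS'=0,\qquad |S'|\le U'\le1. \tag{1.3}$$
Define $(\rho^r,u^r)$ by $(s(\rho^r),u^r)(t,x)=(S,U)(x/(1+t))$.

The initial density $\rho_0\ge0$ is continuous, is positive if $\alpha\le\frac12$, and satisfies $K(\rho_0)\in H^1_{\rm loc}$. We assume only
$$\mathcal E_0:=\|K(\rho_0)_x\|_2^2+\sum_\pm\int_{\pm x>0}\big[\rho_0(u_0-u_\pm)^2+H(\rho_0|\rho_\pm)\big]dx<\infty. \tag{1.4}$$
Such data exist for all parameters. If $\rho_-=0$, one may take $\rho_0=1/|x|$ near $-\infty$.

A *weak solution* is a pair with $\rho\ge0$ continuous, $\sqrt\rho\,u\in L^2_{\rm loc}$ and $u_x\in L^2_{\rm loc}(\{\rho>0\})$. The stress $\rho^\alpha u_x$, extended by zero to $\{\rho=0\}$, must be locally integrable. The equations (1.1), with their initial data, must hold in distributions, and so must
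$$\rho^\alpha u_x=(\rho^\alpha u)_x-\alpha\sqrt\rho\,u\,K(\rho)_x. \tag{1.5}$$
Formula (1.5) is the definition of the stress used in [1].

### Results

Write $e^r=\rho(u-u^r)^2+H(\rho|\rho^r)$.

**Theorem 1.** *Let $\gamma>1$ and $\alpha>0$, and assume (1.2) and (1.4). There is a global weak solution of (1.1) such that*
$$\sup_{t,x}\rho+\operatorname*{ess\,sup}_{t>0}\int\big(e^r+|K(\rho)_x|^2\big)dx\le C, \tag{1.6}$$
$$\int_0^\infty\!\!\int\Big(\rho^\alpha|(u-u^r)_x|^2+\big|(\rho^b-(\rho^r)^b)_x\big|^2+u^r_x\,e^r\Big)dx\,dt\le C, \tag{1.7}$$
$$\int_0^\infty\min\Big\{1,\ \big\|\rho^{(\alpha+\gamma)/2}(u-u^r)\big\|_\infty^4\Big\}dt\le C. \tag{1.8}$$
*Moreover, every weak solution satisfying (1.6) and (1.7) obeys*
$$\lim_{t\to\infty}\|\rho-\rho^r\|_\infty=0,\qquad \int_0^\infty\|\rho-\rho^r\|_\infty^{\,q}\,dt\le C,\qquad q=\max\{4,\ \alpha+2\gamma-1\}. \tag{1.9}$$
*The constants depend only on $\alpha$, $\gamma$, the end states and an upper bound for $\mathcal E_0$.*

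Compared with [1], Theorem 1 removes all restrictions on $\alpha>0$ and $\gamma>1$, removes the third-moment assumption, and covers every pattern (1.2). The decay estimates in (1.8) and (1.9) are new even in the range of [1]. For the shallow water equations ($\alpha=1$, $\gamma=2$) we get $q=4$.

By Chebyshev's inequality, for $0<\beta<1/q$ we have $\|\rho-\rho^r\|_\infty\le t^{-\beta}$ for all $t\le T$ outside a set of measure $O(T^{q\beta})=o(T)$. The exceptional times cannot be removed in general.

**Theorem 2.** *Let $\alpha=\gamma>1$, and assume (1.2) with $\rho_-=0$. Let $\omega(t)>0$ tend to $0$ as $t\to\infty$. There are data satisfying (1.4), with $u_0$ bounded, and a weak solution satisfying (1.6)–(1.9), such that*
$$\limsup_{t\to\infty}\frac{\|\rho(t)-\rho^r(t)\|_\infty}{\omega(t)}=\infty .$$

We do not claim uniqueness of weak solutions or optimality of $q$. Theorem 2 is proved only for $\alpha=\gamma$.

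### Method

We use the relative entropy method (see [8] for waves with vacuum) and the entropy of Kanel' [9] and Bresch–Desjardins [10]. The weights with which we combine the two entropies, and the regularization of the viscosity, come from [1, 2]. Starting from a widely spread wave is an idea of Matsumura and Nishihara [11].

Three further points remove the restrictions on the exponents.

1. We expand the BD dissipation in the variable $s$. No negative power of the reference density then appears.
2. We control large densities and velocities by the dissipation, under a bootstrap assumption that allows the energy to grow linearly.
3. We obtain compactness of $\sqrt\rho\,u$ from the Euler entropies of Lions, Perthame and Tadmor [12], which Chen and Perepelitsa [13] used for viscous flow. This replaces the extra moment estimate of Mellet–Vasseur type [14].

## 2. Preliminaries

Let $\rho^*=\max\rho_\pm$. In Sections 2 and 3, constants are uniform as $\rho_-\to0$ with $\rho_+$ and $u_\pm$ fixed.

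By homogeneity and Taylor's formula,
$$H(\rho|r)\asymp(\rho-r)^2\max(\rho,r)^{\gamma-2}\asymp(\rho^{\gamma/2}-r^{\gamma/2})^2. \tag{2.1}$$
Let $0\le r\le\rho^*$. Then $\rho^\gamma\le CH(\rho|r)$ for $\rho\ge2\rho^*$. With $d=\min(1,|\rho-r|)$ and $a>0$, we also have
$$H(\rho|r)\ge c\,d^{\max(2,\gamma)},\qquad |\rho^a-r^a|\le C\max(1,\rho)^a d^{\min(a,1)}.$$
Hence
$$|\rho^a-r^a|\le C\max(1,\rho)^aH(\rho|r)^\nu\qquad\text{for }0<\nu\le\frac{\min(a,1)}{\max(2,\gamma)}. \tag{2.2}$$

**Lemma 3.** *Suppose $0\le r(x)\le\rho^*$ and $\int [H(\rho|r)+|K(\rho)_x|^2]\,dx\le B$. Then $\rho$ is bounded and uniformly Hölder continuous, with bounds depending on $B$.*

*If this holds at almost every time, the mass equation holds, and $\rho u$ is bounded in $L^\infty_t(L^2+L^\infty)$, then $\rho$ is uniformly Hölder continuous in $(t,x)$.*

*Proof.* The set $\{\rho>2\rho^*\}$ has finite measure, and $|(\rho^{\alpha+\theta})_x|=C\rho^{\gamma/2}|K(\rho)_x|$. Integration over this set gives $\sup\rho^{\alpha+\theta}\le C(1+B)$. It follows that $\|(\rho^{\alpha+1})_x\|_2\le C$, so $\rho$ is Hölder continuous with exponent $\beta=1/(2\alpha+2)$.

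Mollifying the mass equation in $x$ at scale $\ell\le1$ gives
$$|\rho(t,x)-\rho(t',x)|\le C\big(\ell^\beta+|t-t'|\ell^{-3/2}\big).$$
Optimizing in $\ell$ finishes the proof. ∎

We now smooth the wave. Let $L\ge1$, $\tau=t+L$ and $\delta=\tau^{-2/5}$. Let $\varphi$ be a smooth even probability density, supported in $[-1,1]$ and positive on $(-1,1)$. Define
$$(\bar s,\bar u)(t,x)=\int(S,U)\Big(\frac x\tau-\delta y\Big)\varphi(y)\,dy,\qquad s(\bar\rho)=\bar s,$$
$$f=\bar s_t+\bar u\bar s_x+\theta\bar s\bar u_x,\qquad g=\bar u_t+\bar u\bar u_x+\theta\bar s\bar s_x .$$

**Lemma 4.** *With constants independent of $L$, we have $0\le\bar\rho\le\rho^*$, $|\bar s_x|\le\bar u_x\le1/\tau$, and $(\bar\rho,\bar u)=(\rho_\pm,u_\pm)$ for $\pm x\ge C_1\tau$. Moreover,*
$$\big\||\bar s_{xx}|+|\bar u_{xx}|+\bar u_x^2\big\|_{1/(1-\nu)}\le C\tau^{-1-3\nu/5}\quad(0\le\nu<1), \tag{2.3}$$
$$\|f\|_2+\|g\|_2\le C\tau^{-11/10}. \tag{2.4}$$

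*Proof.* The first assertions follow from the description of $(S,U)$ and (1.3).

Let $\Sigma_t$ be the set of $x$ for which $x/\tau$ is within $\delta$ of a corner. Then $|\Sigma_t|\le8\tau^{3/5}$. Off $\Sigma_t$ we have $(\bar s,\bar u)=(S,U)(x/\tau)$, because $\varphi$ is even. There $f$, $g$, $\bar s_{xx}$ and $\bar u_{xx}$ vanish. On $\Sigma_t$ we have $|\bar s_{xx}|+|\bar u_{xx}|\le C\tau^{-2}\delta^{-1}=C\tau^{-8/5}$. This gives (2.3).

Put $\xi_y=x/\tau-\delta y$. Since $|d\delta/dt|\le\delta/\tau$,
$$\tau f=\int\big[(\bar u-x/\tau)S'(\xi_y)+\theta\bar s\,U'(\xi_y)\big]\varphi(y)\,dy+O(\delta).$$
Replacing $(\bar s,\bar u,x/\tau)$ by $(S(\xi_y),U(\xi_y),\xi_y)$ costs $O(\delta)$, and makes the integrand zero by (1.3). Thus $|f|\le C\tau^{-7/5}$. The same argument applies to $g$, and (2.4) follows. ∎

Finally we record an identity. Let $h$ and $v$ be smooth functions, with $h$ of either sign. Define $r\ge0$ by $H'(r)=h_+$, and put
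$$\mathcal H=H(\rho)-h\rho+p(r)=H(\rho|r)+h_-\rho,\qquad F=h_t+vh_x+2\theta hv_x,$$
where $h_\pm=\max(\pm h,0)$. For a solution of the mass equation, with $w=u-v$ and $p=p(\rho)$,
$$\mathcal H_t+\big(u\mathcal H+w(p-p(r))\big)_x=w(p_x-\rho h_x)-2\theta v_x\mathcal H-(\rho-r)F. \tag{2.5}$$
Indeed, $p(r)$ is a $C^1$ function of $h$ with derivative $r$, and $2\theta hr=\gamma p(r)$. So (2.5) is the sum of
$$H(\rho)_t+(uH(\rho))_x=-pw_x-2\theta v_xH(\rho),$$
$$-(h\rho)_t-(uh\rho)_x=-\rho(F+wh_x-2\theta hv_x),\qquad p(r)_t+(vp(r))_x=rF-2\theta v_xp(r).$$

## 3. The uniform estimate

In this section $\rho_\pm>0$, although $\bar\rho$ may vanish between the fans. The viscosity is
$$\mu(\rho)=\rho^\alpha+\varepsilon\rho^{1/4},\qquad 0\le\varepsilon\le1,\qquad \varepsilon=0\ \text{ if }\alpha<\tfrac12 .$$
Let $\hat\rho,\hat u$ be smooth monotone functions equal to $\rho_\pm,u_\pm$ for $\pm x\ge1$. A *strong solution* on $[0,T]$ has density bounded above and away from zero, and satisfies
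$$\rho-\hat\rho\in L^\infty_tH^1_x,\qquad u-\hat u\in L^\infty_tH^1_x\cap L^2_tH^2_x.$$

Define
$$M(\rho)=\int_0^\rho\frac{\mu(r)}r\,dr,\qquad Q(\rho)=\int_0^\rho\mu(r)s'(r)\,dr,\qquad w=u-\bar u,\qquad z=\frac{M(\rho)_x}\rho,$$
$$E=\int\Big[\frac12\rho w^2+\frac\alpha2\rho(w+z)^2+(1+\alpha)H(\rho|\bar\rho)\Big]dx,$$
$$\mathcal D=\int\Big[\mu w_x^2+\alpha\mu(s_x-\bar s_x)^2+(1+\alpha)\bar u_x\big(\rho w^2+2\theta H(\rho|\bar\rho)\big)\Big]dx,$$
$$\Lambda=\max(1,\|\rho\|_\infty),\qquad W=\|\rho^{(\alpha+\gamma)/2}w\|_\infty .$$
Note that $\|K(\rho)_x\|_2^2\le\int\rho z^2\le CE$.

**Proposition 5.** *There are $L$ and $C$, depending only on $\alpha,\gamma$, the end states and an upper bound for $\mathcal E_0$, with the following property. If $\varepsilon(T+L)\le1$ and $\mu(\rho_0)\le2\rho_0^\alpha$, then every strong solution on $[0,T]$ satisfies*
$$\sup_{[0,T]}(E+\Lambda)+\int_0^T\Big(\mathcal D+\|(\rho^b-\bar\rho^b)_x\|_2^2+\min(1,W^4)\Big)dt\le C. \tag{3.1}$$

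*Proof.* **Step 1: the energy identity.** Let $D_t=\partial_t+u\partial_x$ and $h=H'(\bar\rho)=\theta\bar s^2/2$. Differentiating $D_tM+\mu u_x=0$ in $x$ gives $\rho D_tz=-(\mu u_x)_x$. Hence
$$\rho D_tw-(\mu u_x)_x=\rho D_t(w+z)=-(p_x-\rho h_x)-\rho w\bar u_x-\rho g .$$
Multiply these two equations by $w$ and $\alpha(w+z)$ respectively. The second multiplication is justified by Friedrichs' commutator lemma, since $u_x\in L^2_tL^\infty_x$. Add $1+\alpha$ times (2.5), with $v=\bar u$ and $F=\theta\bar sf$. Using $p_x=\theta\rho ss_x$ and $\theta sM_x=\mu s_x$, we obtain
$$
\begin{aligned}
E'&+(1+\alpha)\int\bar u_x\big(\rho w^2+2\theta H(\rho|\bar\rho)\big)\\
&=I_1-\int(\mu u_xw_x+\alpha\bar u_xM_xw)-\alpha\int(\mu s_x^2-M_xh_x),
\end{aligned}
$$
where
$$I_1=-\int\rho g\big((1+\alpha)w+\alpha z\big)-(1+\alpha)\theta\int\bar s(\rho-\bar\rho)f.$$

Since $Q_x=\mu s_x$, integration by parts gives
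$$\int(\mu s_x^2-M_xh_x)=\int\mu(s_x-\bar s_x)^2-\int\big(2Q\bar s_{xx}+\mu\bar s_x^2-Mh_{xx}\big).$$
Write $\bar Q=Q(\bar\rho)$, and likewise $\bar\mu$ and $\bar M$. Both $Q$ and $sM$ are $C^1$ functions of $s\in[0,\infty)$, and
$$2\bar Q\bar s_{xx}+\bar\mu\bar s_x^2-\bar Mh_{xx}=\big[(2\bar Q-\theta\bar s\bar M)\bar s_x\big]_x .$$
This has integral zero, so we may subtract it. Integrating $\bar u_xM_xw$ by parts as well, we arrive at
$$E'+\mathcal D=I_1+I_2+I_3+I_4, \tag{3.2}$$
$$I_2=\alpha\int\big[2(Q-\bar Q)\bar s_{xx}+(\mu-\bar\mu)\bar s_x^2-(M-\bar M)h_{xx}\big],$$
$$I_3=\int(\alpha M-\mu)\bar u_xw_x=(4\alpha-1)\varepsilon\int\rho^{1/4}\bar u_xw_x,\qquad I_4=\alpha\int M\bar u_{xx}w .$$

**Step 2: the bootstrap assumption.** By Lemmas 3 and 4, $1+E(0)\le C_0L$ with $C_0$ independent of $L$. We work on the maximal initial time interval on which
$$E\le3C_0\tau. \tag{3.3}$$
Until $L$ is fixed in Step 6, all constants are independent of $L$. Put
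$$Y=1+E+\tau\mathcal D.$$
We shall show that, for some $\sigma=\sigma(\alpha,\gamma)>0$,
$$|I_1|+|I_2|+|I_3|+|I_4|\le C\tau^{-1-\sigma}Y. \tag{3.4}$$

**Step 3: pointwise bounds.** Let $G=\int\rho^\alpha s_x^2$. Then $G\le C(\mathcal D+\Lambda^\alpha/\tau)$. Integrating $|(\rho^{N/2})_x|=C\rho^{\gamma/2}\rho^{\alpha/2}|s_x|$ over $\{\rho>2\rho^*\}$ gives
$$\Lambda^N\le C(1+EG).$$
Next,
$$|(\rho^{\alpha+\gamma}w^2)_x|\le C\sqrt\rho\,|w|\,\big(W\rho^{\alpha/2}|s_x|+\Lambda^{N/2}\rho^{\alpha/2}|w_x|\big).$$
Integration and Young's inequality give
$$W^2\le CEG+C(\Lambda^NE\mathcal D)^{1/2}. \tag{3.5}$$
By (3.3), $E\mathcal D\le CY$ and $EG\le C(Y+\Lambda^\alpha)$. Since $N>\max(\alpha,1)$, we conclude that
$$\Lambda\le\Lambda^N\le CY,\qquad W^2\le CY. \tag{3.6}$$

**Step 4: the terms $I_1,I_2,I_3$.** By (2.1), $\bar s|\rho-\bar\rho|\le C\Lambda^{1/2}H(\rho|\bar\rho)^{1/2}$. Thus (2.4) gives
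$$|I_1|\le C(\Lambda E)^{1/2}\tau^{-11/10}\le C\tau^{-11/10}Y.$$

The functions $Q,\mu,M$ are sums of powers $\rho^a$ with $0<a\le\alpha+\theta<N$ and bounded coefficients. Choose $\nu>0$ so small that (2.2) applies to each of them and $\nu+(\alpha+\theta)/N\le1$. Since $|h_{xx}|\le C(|\bar s_{xx}|+\bar s_x^2)$, Hölder's inequality and (2.3) give
$$|I_2|\le C\Lambda^{\alpha+\theta}E^\nu\tau^{-1-3\nu/5}\le C\tau^{-1-3\nu/5}Y.$$

Since $\varepsilon\le1/\tau$ and $\mathcal D\le Y/\tau$,
$$|I_3|\le C(\varepsilon\Lambda/\tau)^{1/2}\mathcal D^{1/2}\le C\tau^{-3/2}Y.$$

**Step 5: the term $I_4$.** It suffices to bound
$$J=\kappa\int\rho^a|w||\bar u_{xx}|$$
for each nonzero monomial $\kappa\rho^a$ of $\mu$. Here $0<\kappa\le1$.

*Case $a\ge\frac12$.* Then $a=\alpha$ and $\kappa=1$. By (2.3),
$$J\le C\Lambda^{\alpha-1/2}E^{1/2}\tau^{-13/10}.$$
If $\alpha\le\gamma$, then $\alpha-\frac12\le N/2$, so $J\le C\tau^{-13/10}Y$. If $\alpha>\gamma$, we have both
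$$J\le C\tau^{-13/10}Y^{3/2}\quad\text{and}\quad J\le\Lambda^{(\alpha-\gamma)/2}W\|\bar u_{xx}\|_1\le C\tau^{-1}Y^{(\alpha+\theta)/N}.$$
Because $(\alpha+\theta)/N<1$, a weighted geometric mean of these two bounds gives $J\le C\tau^{-1-\sigma}Y$ with $\sigma>0$.

*Case $0<a<\frac12$.* For $x\ge C_1\tau$, the integrand of $E$ is at least a positive constant unless $\rho\ge\rho_+/2$ and $|w|\le1$. So by (3.3) there is a point
$$x_0\in[C_1\tau,C\tau]\quad\text{with}\quad\rho(x_0)\ge\rho_+/2,\quad|w(x_0)|\le1. \tag{3.7}$$
The interval $I=[-C_1\tau,x_0]$ contains the support of $\bar u_{xx}$. Since $\kappa|(\rho^{a-1/2})_x|\le C\sqrt\rho\,|z|$, we have $\kappa\rho^{a-1/2}\le C(\tau Y)^{1/2}$ on $I$. Therefore, on $I$,
$$|w|\le1+\mathcal D^{1/2}\Big(\int_I\frac{dx}{\kappa\rho^a}\Big)^{1/2}\le C\Big(\frac Y\kappa\Big)^{1/2}\Big(\frac{\tau Y}{\kappa^2}\Big)^{\frac a{2(1-2a)}}.$$
Equivalently, $|w|^{1-2a}\le C\kappa^{-1/2}\tau^{a/2}Y^{(1-a)/2}$. Hölder's inequality and (2.3) now give
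$$J\le\kappa\sup_I|w|^{1-2a}\Big(\int\rho w^2\Big)^a\|\bar u_{xx}\|_{1/(1-a)}\le C\tau^{-1-a/10}Y^{(1+a)/2}.$$
This proves (3.4).

**Step 6: conclusion.** By (3.2) and (3.4),
$$E'+\mathcal D\le C\tau^{-1-\sigma}(1+E)+C\tau^{-\sigma}\mathcal D.$$
Fix $L$ so large that $CL^{-\sigma}\le\frac12$ and $\exp(CL^{-\sigma}/\sigma)\le2$. Gronwall's inequality gives $1+E\le2C_0L$, which strictly improves (3.3). Hence this bound holds on all of $[0,T]$, and $\int_0^T\mathcal D\le C$. Lemma 3 gives $\Lambda\le C$.

Next,
$$\frac{\sqrt\gamma}{b}(\rho^b-\bar\rho^b)_x=\rho^{\alpha/2}(s_x-\bar s_x)+(\rho^{\alpha/2}-\bar\rho^{\alpha/2})\bar s_x .$$
The squared $L^2$ norm of the last term is at most $\int|\rho^\alpha-\bar\rho^\alpha|\bar s_x^2\le C\tau^{-1-3\nu/5}$, which is integrable in time.

Finally, (3.5) now gives $W^2\le C(\mathcal D+\tau^{-1}+\mathcal D^{1/2})$. Hence $\min(1,W^4)\le C(\mathcal D+\tau^{-2})$, and (3.1) follows. ∎

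## 4. Existence and proof of (1.6)–(1.8)

We use the following theorem of Mellet and Vasseur [15].

> Let $\gamma>1$ and $\rho_\pm>0$. Let $\mu$ be smooth on $(0,\infty)$ with $c\min(1,\rho^a)\le\mu(\rho)\le C(1+\rho^\gamma)$ for some $a\in[0,\frac12)$. Suppose that $\inf\rho_0>0$ and that $\rho_0-\hat\rho$ and $u_0-\hat u$ lie in $H^1(\mathbb R)$. Then (1.1) has a global solution that is strong on every $[0,T]$.

**Step 1: approximation.** For large $n$ let
$$\rho_0^n=\max(\rho_0,1/n),\qquad\rho^n_-=\max(\rho_-,1/n),$$
and keep $\rho_+$ and $u_\pm$. Condition (1.2) still holds. This truncation increases neither $|K(\rho_0)_x|$ nor $H(\rho_0|\rho_\pm)$; for the latter use $H(\rho|r)=\int_r^\rho(\rho-y)H''(y)\,dy$. By Lemma 3 and (2.1), $\rho_0^n$ satisfies the hypotheses of the theorem above.

Let $\zeta=\sqrt{\rho_0}(u_0-\hat u)\in L^2$. By cutting off and mollifying $\zeta/\sqrt{\rho_0^n}$, choose $u_0^n-\hat u\in C_c^\infty$ so that
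$$\zeta^n:=\sqrt{\rho_0^n}\,(u_0^n-\hat u)\quad\text{satisfies}\quad\|\zeta^n-\zeta\|_2\le2^{-n}.$$
The quantities (1.4) for these data are uniformly bounded. Also $u_0^n\to u_0$ a.e. on $\{\rho_0>0\}$, and $\|u_0^n-\hat u\|_\infty\le\|u_0-\hat u\|_\infty$.

Let $\mu_n=\rho^\alpha+\varepsilon_n\rho^{1/4}$, where $\varepsilon_n=n^{-\alpha}$ if $\alpha\ge\frac12$ and $\varepsilon_n=0$ otherwise. Then $\mu_n(\rho_0^n)\le2(\rho_0^n)^\alpha$.

With $C$ from (3.1), modify $\mu_n$ for $\rho\ge C+1$ so that it is eventually a positive constant. The theorem of Mellet and Vasseur gives strong solutions $(\rho^n,u^n)$. By Proposition 5 and the continuity of $t\mapsto\|\rho^n\|_\infty$, the density does not reach $C+1$ before time $n^\alpha-L$. So for any $T$ and all large $n$, the modification is inactive on $[0,T]$ and (3.1) holds there.

The corresponding profiles $(S^n,U^n)$ converge uniformly to $(S,U)$. Hence the smoothed profiles converge uniformly on $[0,T]\times\mathbb R$, together with their $x$-derivatives.

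**Step 2: the kinetic energy does not concentrate.** We claim that, for every $T$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{t\le T}\int_{\{|u^n|>k\}}\rho^n|u^n|^2dx=0. \tag{4.1}$$
We drop the index $n$ on the solution. Let $\pi$ be the probability measure on $[-1,1]$ proportional to $(1-y^2)^\lambda dy$, where $\lambda=(1-\theta)/(2\theta)>-\frac12$. Following [12], for smooth $\psi$ put
$$\eta=\rho\int\psi(u+sy)\,d\pi,\qquad \mathcal Q=\rho\int(u+\theta sy)\psi(u+sy)\,d\pi .$$
Using $D_ts=-\theta su_x$ and the momentum equation, we find
$$\eta_t+\mathcal Q_x=(\mu u_x)_x\int\psi'\,d\pi+\rho s_x\int\big[(1+\theta)y\psi-\theta s(1-y^2)\psi'\big]d\pi,$$
where $\psi$ and its derivatives are evaluated at $u+sy$. The last integral vanishes after an integration by parts in $y$, because $2\theta(\lambda+1)=1+\theta$.

Fix a smooth even convex $\psi_1$ that vanishes on $[-2,2]$ and has $\psi_1''=1$ outside $[-3,3]$. Take $\psi=k^2\psi_1(\cdot/k)$ with $k>\sup s+2\|\hat u\|_\infty$. Then $|\psi'''|\le C/k$. Using Jensen's inequality for the lower bound,
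$$c\rho u^2\mathbf 1_{\{|u|>4k\}}\le\eta\le C\rho u^2\mathbf 1_{\{|u|>k\}}.$$
All terms vanish near $x=\pm\infty$. Since $\int y\,d\pi=0$, we have $|\int y\psi''(u+sy)\,d\pi|\le Cs/k$. Therefore
$$\frac d{dt}\int\eta\,dx=-\int\mu u_x\int(u_x+ys_x)\psi''\,d\pi\,dx\le\frac Ck\int\mu|u_x||s_x|\,dx\le\frac Ck(\mathcal D+\tau^{-1}).$$
At time zero,
$$\limsup_{n\to\infty}\int\eta(0)\,dx\le C\limsup_{n\to\infty}\int_{\{|u^n_0|>k\}}|\zeta^n|^2\le C\int_{\{|u_0|\ge k\}}\zeta^2 .$$
The right side tends to $0$ as $k\to\infty$. This proves (4.1).

**Step 3: passage to the limit.** By Lemma 3, a subsequence satisfies $\rho^n\to\rho$ locally uniformly on $[0,\infty)\times\mathbb R$. Let $\Omega=\{\rho>0\}$.

If $\alpha\le\frac12$, then $K(0+)=-\infty$. In that case (3.7) and $\|K(\rho^n)_x\|_2\le C$ bound $\rho^n$ away from zero on compact sets, so $\rho>0$ everywhere. For every $\alpha$ it follows that $K(\rho^n)_x\rightharpoonup K(\rho)_x$ in $L^2_{\rm loc}$.

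On a compact rectangle in $\Omega$, the sequence $\rho^n$ is bounded in $L^\infty_tH^1_x$ and $u^n$ is bounded in $L^2_tH^1_x$. Thus $\rho^nu^n$ is bounded in $L^2_tH^1_x$, and its time derivative is bounded in $L^2_tH^{-2}_x$. By the Aubin–Lions lemma, along a subsequence, $u^n\to u$ a.e. in $\Omega$ and $u^n_x\rightharpoonup u_x$ in $L^2_{\rm loc}(\Omega)$. Set $u=0$ off $\Omega$.

Let $[v]_k=\max(-k,\min(v,k))$. Then $\sqrt{\rho^n}[u^n]_k\to\sqrt\rho\,[u]_k$ boundedly and a.e., including on $\{\rho=0\}$. By (4.1) and Fatou's lemma,
$$\sqrt{\rho^n}\,u^n\to\sqrt\rho\,u\quad\text{in }L^2_{\rm loc}([0,\infty)\times\mathbb R).$$

The sequence $\sqrt{\mu_n(\rho^n)}\,u^n_x$ is bounded in $L^2_{\rm loc}$, and $\sqrt{\mu_n(\rho^n)}\to\rho^{\alpha/2}$ locally uniformly. So $\mu_n(\rho^n)u^n_x$ converges weakly to $\mathbf 1_\Omega\rho^\alpha u_x$. The same holds for $(\rho^n)^\alpha u^n_x$.

We may now pass to the limit in (1.1), in the initial data and in (1.5). Thus $(\rho,u)$ is a weak solution. By (3.1), Fatou's lemma and weak lower semicontinuity, it satisfies (1.6)–(1.8) with $(\bar\rho,\bar u)$ in place of $(\rho^r,u^r)$.

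**Step 4: return to the exact wave.** Let $Z=(\bar s-s(\rho^r),\,\bar u-u^r)$. It is supported in $|x|\le C\tau$, where $|x/\tau-x/(1+t)|\le C/\tau$.

We have $|Z|\le C\delta$ and $|Z_x|\le C/\tau$ everywhere. Unless $x/\tau$ is within $C\delta$ of a corner, both profiles come from the same affine piece, and then $|Z|+\tau|Z_x|\le C/\tau$. Hence
$$\|Z\|_\infty\le C\tau^{-2/5},\qquad\|Z\|_2^2\le C\tau^{-1/5},\qquad\|Z_x\|_2^2\le C\tau^{-7/5}.$$

Since $\rho^{\gamma/2}$ is a locally Lipschitz function of $s$, (2.1) gives
$$e^r\le C\big(\rho w^2+H(\rho|\bar\rho)+|Z|^2\big). \tag{4.2}$$
These estimates give (1.6), (1.8) and the first term of (1.7).

For the second term of (1.7), use
$$|(\bar\rho^b-(\rho^r)^b)_x|\le C|Z_x|+C\tau^{-1}|Z|^{\min(1,\alpha/(2\theta))}.$$
The right side is square integrable in $(t,x)$.

For the third term, let $t$ be large and suppose $u^r_x(t,x)>0$. Then $x/\tau$ is within $\delta/2$ of a fixed interval on which $U'\ge1/(1+\theta)$. So $\bar u_x\ge c/\tau$, and therefore $u^r_x\le C\bar u_x$. Now (4.2) and $\int u^r_x|Z|^2dx\le C\tau^{-6/5}$ give the bound for large times. Bounded times are covered by (1.6). This proves (1.6)–(1.8).

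## 5. Proof of (1.9)

Let $(\rho,u)$ be any weak solution satisfying (1.6) and (1.7). Put
$$\phi=\rho^b-(\rho^r)^b,\qquad m=\max(\rho,\rho^r),$$
so that $|\phi|\asymp|\rho-\rho^r|\,m^{b-1}$.

Fix a time at which $\phi_x\in L^2$ and the bound in (1.6) holds. Fix $x_0$ with $d:=|\rho-\rho^r|(x_0)>0$, and let $m_0=m(x_0)$. For a small constant $c_1$, set
$$\ell=\min\Big\{\frac{\phi(x_0)^2}{4\|\phi_x\|_2^2},\ c_1m_0^\theta(1+t)\Big\}.$$
For $|x-x_0|\le\ell$ we have
$$\tfrac12|\phi(x_0)|\le|\phi(x)|\le\tfrac32|\phi(x_0)|,\qquad|\rho^r(x)^\theta-\rho^r(x_0)^\theta|\le\tfrac12(m_0/2)^\theta .$$

These inequalities give $m\le Cm_0$ on this interval. They also give $m\ge cm_0$ there. If $\rho^r(x_0)\ge m_0/2$, this follows from the second inequality. Otherwise $|\phi(x_0)|\ge cm_0^b$, and we use $m^b\ge|\phi|$.

Thus $m\asymp m_0$ and $|\rho-\rho^r|\asymp d$ on the interval. By (2.1) and (1.6), $\ell\,d^2m_0^{\gamma-2}\le C$. Since $2b+\gamma=N$, this means that
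$$d^4m_0^{N-4}\le C\|\phi_x\|_2^2\qquad\text{or}\qquad d^2m_0^{\gamma+\theta-2}\le\frac C{1+t}.$$
Let $q_1=\max(2,\gamma+\theta)$, and note that $q_1<q$. Using $d\le m_0\le C$, we obtain
$$\|\rho-\rho^r\|_\infty^q\le C\|\phi_x\|_2^2+C(1+t)^{-q/q_1}.$$
By (1.7), the right side is integrable on $(0,\infty)$.

By Lemma 3, the function $t\mapsto\|\rho-\rho^r\|_\infty$ is uniformly continuous. As it lies in $L^q(0,\infty)$, it tends to zero. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

By Galilean invariance, assume $u_-=0$. Then $\rho^r=0$ for $x\le0$. In this vacuum region we place a sequence of thin clouds of gas that focus at later and later times. Each cloud is an affine solution; such solutions are known for $\alpha=\gamma$, see [16].

**Step 1: a focusing cloud.** Let $0<k\le(\gamma-1)/8$ and $T>0$. Solve
$$\ddot a=k\beta a^{-\gamma},\qquad\beta:=1-\dot a/a,\qquad a(T)=1,\quad\dot a(T)=0,$$
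backward in time. Then $\dot a\le0$ and $a\ge1$. As long as $|\dot a|\le1$ we have $1\le\beta\le2$, and so
$$\dot a^2\le4k\int_1^\infty y^{-\gamma}dy=\frac{4k}{\gamma-1}\le\frac12 .$$
Hence the solution exists on $[0,T]$ and satisfies these bounds. Set
$$\tilde u=\frac{\dot a}ax,\qquad\tilde h=\frac k2a^{1-\gamma}\Big(1-\frac{x^2}{a^2}\Big),\qquad\tilde\rho=\frac{\varrho_k}a\Big(1-\frac{x^2}{a^2}\Big)_+^{\frac1{\gamma-1}},$$
where $\varrho_k=(\theta k/\gamma)^{1/(\gamma-1)}$. Then $H'(\tilde\rho)=\tilde h_+$, and the three quantities
$$\tilde F=\tilde h_t+\tilde u\tilde h_x+2\theta\tilde h\tilde u_x,\qquad\tilde g=\tilde u_t+\tilde u\tilde u_x+\beta\tilde h_x,\qquad\tilde u_x-\dot a/a \tag{6.1}$$
vanish. Direct integration at $t=0$ gives
$$\int\big[\tilde\rho\tilde u^2+H(\tilde\rho)+|K(\tilde\rho)_x|^2\big]dx\le C\big(k\varrho_k+\varrho_k^\gamma+\varrho_k^{2\gamma-1}\big)\le Ck, \tag{6.2}$$
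with $C$ independent of $T$. The peak value $\tilde\rho(T,0)=\varrho_k$ is also independent of $T$.

**Step 2: the data.** For $j\ge1$ let $k_j=2^{-j}(\gamma-1)/8$. Choose $T_j\to\infty$ with $\omega(T_j)\le\varrho_{k_j}/j$. Let $a_j$ be the radius of the cloud with parameters $(k_j,T_j)$.

Numbers $R_j\ge a_j(0)+2$ will be chosen in Step 4. Given these, choose disjoint intervals
$$I_j=[X_j-2R_j,X_j+2R_j]\subset\big(-\infty,-C_1(T_j+L)\big).$$
Place the initial state of the $j$th cloud, restricted to the support of its density, with center $X_j$. Elsewhere in $x<0$ put $\rho_0=u_0=0$. For $x\ge0$ put $\rho_0=\rho_+\min(x,1)$ and $u_0=u_+$.

By (6.2), $\mathcal E_0$ is bounded independently of all the $T_j,R_j,X_j$, and so is $\|u_0\|_\infty$. Thus $L$ and the constant in (3.1) can be fixed before these numbers are chosen.

Consider the approximate solutions of Section 4, and drop the index $n$. Below, $C_j$ may depend on $k_j$ and $T_j$, but not on $n$ or on any $R_i$ or $X_i$.

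**Step 3: bounds on $I_j$.** Let $\Phi(u)=(|u|-B)_+^8$, with a fixed $B\ge1+\sup_n\|u_0^n\|_\infty+\max|u_\pm|$. Since $p^2/\mu\le\rho^\gamma\le C\rho$,
$$\frac d{dt}\int\rho\Phi(u)=\int\Phi''(u)\,u_x(p-\mu u_x)\le C\int\rho\Phi''(u)\le C\int\rho\Phi(u)+C\int\rho(u-\bar u)^2 .$$
On $[0,T_j]\times I_j$ we have $\bar u=0$. Gronwall's inequality and (3.1) therefore give
$$\sup_{t\le T_j}\int_{I_j}\rho(u^2+u^8)+\int_0^{T_j}\!\!\int_{I_j}\mu u_x^2\le C_j .$$
Since $\mu\le C\rho^{1/4}$, Hölder's inequality gives $\int_{I_j}\mu u^2\le C_jR_j^{3/4}$. Consequently
$$\int_0^{T_j}\!\!\int_{I_j}\big(\rho|u|+\rho|u|^3+\mu|u||u_x|\big)\le C_jR_j^{1/2}. \tag{6.3}$$

**Step 4: each cloud focuses.** Fix $j$, translate so that $X_j=0$, and write $a=a_j$. Let $\chi$ be a cutoff with values in $[0,1]$, equal to $1$ for $|x|\le a(0)+1$ and to $0$ for $|x|\ge a(0)+2$. Replace $(\tilde h,\tilde u)$ by $(\chi\tilde h-(1-\chi),\,\chi\tilde u)$.

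This does not change $\tilde\rho$. The quantities (6.1) are now bounded by $C_j$ and supported in $|x|\ge a(0)+1$. On that set $\tilde h\le-1/C_j$ and $\tilde\rho=0$. Hence $\rho\le C_j\mathcal H$ there, where
$$\mathcal H=H(\rho|\tilde\rho)+\tilde h_-\rho.$$

Put
$$\tilde w=u-\tilde u,\qquad\mathcal R=\rho^\gamma(\tilde u_x-\dot a/a)+\varepsilon_n\rho^{1/4}\tilde u_x,\qquad e=\tfrac12\rho\tilde w^2+\beta\mathcal H.$$
Because $\alpha=\gamma$, we have
$$\mu u_x-p=\mu\tilde w_x+\mathcal R-\beta p,\qquad \mathcal R^2/\mu\le C_j(\mathcal H+\varepsilon_n).$$
The momentum equation becomes
$$\rho D_t\tilde w=(\mu\tilde w_x+\mathcal R)_x-\beta(p_x-\rho\tilde h_x)-\rho\tilde w\tilde u_x-\rho\tilde g.$$
Multiply it by $\tilde w$ and add $\beta$ times (2.5). With
$$\mathcal F=ue+\beta\tilde w(p-p(\tilde\rho))-\tilde w(\mu\tilde w_x+\mathcal R),$$
we get
$$
\begin{aligned}
e_t+\mathcal F_x&=-(\mu\tilde w_x+\mathcal R)\tilde w_x-\rho\tilde w^2\tilde u_x-\rho\tilde w\tilde g+(\dot\beta-2\theta\beta\tilde u_x)\mathcal H-\beta\rho\tilde F\\
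&\le C_j(e+\varepsilon_n).
\end{aligned}
$$
For $|x|\ge R_j$, $|\mathcal F|$ is bounded by a constant times the integrand of (6.3).

Test this inequality with a cutoff equal to $1$ on $[-R_j,R_j]$, supported in $I_j$, and with derivative $O(1/R_j)$. Gronwall's inequality gives
$$\int_{-R_j}^{R_j}e(T_j)\,dx\le C_j\Big(\int_{I_j}e(0)\,dx+\varepsilon_nR_j+R_j^{-1/2}\Big).$$
On $I_j$ the data $(\rho_0,\rho_0u_0)$ are those of the cloud. So the first two terms on the right tend to zero as $n\to\infty$. The weak solution of Section 4 therefore satisfies
$$\int_{-1}^1H\big(\rho(T_j)\,|\,\tilde\rho(T_j)\big)\,dx\le C_jR_j^{-1/2}.$$

If $\rho(T_j,\cdot)\le\varrho_{k_j}/2$ on $[-1,1]$, the left side is at least a positive number depending only on $k_j$ and $\gamma$. Choose $R_j$ so large that this is impossible. Since $\rho^r=0$ on $I_j$, we conclude that
$$\|\rho(T_j)-\rho^r(T_j)\|_\infty\ge\tfrac12\varrho_{k_j}\ge\tfrac j2\,\omega(T_j)\qquad\text{for every }j .$$
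This proves Theorem 2. ∎
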